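# On the Complexity of Model Checking Gap-Order Constraint Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gap-order constraint systems are counter systems whose steps are described by constraints $u-v\ge k$ with $k\ge 0$. Mayr and Totzke proved that model checking them against the branching-time logic EF is decidable, and left its complexity open between a PSPACE lower bound and an Ackermannian upper bound.

We show that the problem is EXPSPACE-complete. The lower bound holds for one fixed formula, and the upper bound holds for all of first-order logic with reachability. With any fixed number $d\ge2$ of variables, the problem is PSPACE-complete. Weak bisimilarity with a finite system is EXPSPACE-complete.

The upper bounds come from a small model property, obtained by extending the gap contraction of Brotherston and Kanovich from formulas to recursive definitions. The method also covers Datalog with gap-order constraints, where entailment and first-order queries are EXPSPACE-complete for linear programs and TOWER-complete in general.

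**Keywords:** Gap-order constraints, model checking, small model property, complexity.

## 1 Introduction

*Gap-order constraints* [16] are a fragment of integer arithmetic that remains decidable under recursion. They can say that one value exceeds another by *at least* $k$, but not by *exactly* $k$ when $k>0$. These constraints and their close relatives are used in constraint databases [12,16], in the verification of concurrent systems [1,9] and in termination analysis [2]. A *gap-order constraint system* (GCS) is a transition system over integer variables whose steps are given by such constraints. GCS generalise the integral relational automata of Čerāns [5] and serve as abstractions of counter machines.

Bozzelli and Pinchinat [3] showed that model checking GCS is PSPACE-complete for the existential and universal fragments of a constrained CTL\*, and undecidable for the whole logic. Mayr and Totzke [14] then examined the two standard fragments of CTL that are closed under negation. They proved that EG is undecidable and EF is decidable, and deduced that weak bisimilarity between a GCS and a finite system is decidable. Their algorithm terminates by Dickson's lemma, which gives an Ackermannian upper bound against a PSPACE lower bound. They state the exact complexity as an open problem, and we know of no later improvement on either side.

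There is similar earlier work for Datalog. Revesz [16] showed that gap-order programs have computable closed forms, so first-order queries about them are decidable. Grohe and Schwandtner [10] showed that nonemptiness of Datalog over linear orders is EXPTIME-complete. Non-elementary complexity is known once stratified negation is allowed inside programs [17].

This paper addresses the question of Mayr and Totzke: *What does it cost to combine gap-order reachability with negation?*

The answer is exponential space. Table 1 lists our results.

| Problem | Previously | This paper |
|---|---|---|
| EF model checking of GCS | PSPACE-hard, Ackermannian upper bound [14] | EXPSPACE-complete |
| The same, with a fixed number $d\ge2$ of variables | decidable [14] | PSPACE-complete |
| Weak bisimilarity of a GCS and a finite system | decidable [14] | EXPSPACE-complete |
| Entailment and first-order queries, linear programs | decidable, by [16] | EXPSPACE-complete |
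| Entailment and first-order queries, all programs | decidable, by [16] | TOWER-complete |

*Table 1. Earlier bounds and our results.*

Our starting point is an idea from Brotherston and Kanovich's study of pointer arithmetic in separation logic [4]. They shrink a counter-model of a quantified entailment by sorting its values and shortening each long gap between neighbours to a threshold, which is essentially the sum of the offsets in the formulas. Reachability is an infinite disjunction of such formulas, so this sum is unbounded. We show that a doubly exponential threshold nevertheless suffices. We also show that a threshold of this order is necessary, and the example that shows it gives the lower bound.

Three further ideas are borrowed. Separating short gaps from long ones by a rapidly growing sequence of thresholds is modelled on Rackoff [15]. Bounding derivations by counting order types is familiar from Datalog over linear orders [10,12]. Building large counters by repeated squaring is due to Lipton [13].

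Section 2 defines systems, programs and their decision problems. Sections 3 and 4 prove the lower bounds for model checking and entailment. Section 5 proves the small model property and the matching upper bounds, and Section 6 gives closing remarks.

## 2 Gap-order systems and programs

All numbers in an input are written in binary.

**Definition 1 (gap constraints).** A *gap clause* is an inequality $u-v\ge k$, where $u$ and $v$ are variables or integer constants and $k\in\mathbb Z$. It is *positive* if $k\ge0$. A *gap constraint* is a conjunction of positive gap clauses.

Thus $u<v$ and $u=v$ are gap constraints, but $v=u+1$ is not.

**Definition 2 (GCS and EF).** A *GCS* has variables $\mathbf x=x_1,\dots,x_d$ and finitely many *transitions*. Each transition is a gap constraint $\varphi(\mathbf x,\mathbf x')$ labelled by an action. The formulas of *EF* are
$$\psi::=\mathsf{true}\mid\gamma\mid\neg\psi\mid\psi\wedge\psi\mid\langle\alpha\rangle\psi\mid\mathsf{EF}\,\psi ,$$
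where $\gamma$ is any gap clause over $\mathbf x$ and $\alpha$ is an action.

**Definition 3 (programs and queries).** A *program* is a finite set of rules
$$P(\mathbf x)\leftarrow\varphi,\ Q_1(\mathbf y_1),\dots,Q_r(\mathbf y_r)\qquad(r\ge0),$$
where $\varphi$ is a gap constraint. Arguments are variables, not necessarily distinct. A constant used as an argument abbreviates a fresh variable equated to it. The program is *linear* if $r\le1$ in every rule. Its *arity* is the largest arity of its predicates.

A *query* is a first-order formula whose atoms are predicates of the program and arbitrary gap clauses.

**Semantics.** The states of a GCS are the tuples in $\mathbb Z^d$. There is a step $\mathbf a\xrightarrow{\alpha}\mathbf b$ if $\varphi(\mathbf a,\mathbf b)$ holds for some transition $\varphi$ labelled $\alpha$. A state satisfies $\langle\alpha\rangle\psi$ if some $\alpha$-successor satisfies $\psi$. It satisfies $\mathsf{EF}\,\psi$ if some state reachable in zero or more steps satisfies $\psi$. *Model checking* asks whether a given state of a given GCS satisfies a given formula.

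A *derivation* is a finite tree. Each node carries a rule and an assignment of integers to its variables that satisfies its constraint. The node derives the resulting instance of the head, and has one child deriving the instance of each body atom. The *height* is the number of nodes on a longest branch. A fact $P(\mathbf a)$ *holds* if it has a derivation.

The *entailment* $P\models Q$ is valid if $P(\mathbf a)$ implies $Q(\mathbf a)$ for all $\mathbf a$. *Query evaluation* asks, given a program, a query and values for its free variables, whether the query is true over $\mathbb Z$. Entailment is a special case.

**Proposition 1.** *EF model checking for GCS with $d$ variables reduces in polynomial time to query evaluation for linear programs of arity $2d$.*

*Proof.* Reachability is defined by the rule $R(\mathbf x,\mathbf x)\leftarrow\mathsf{true}$ together with a rule $R(\mathbf x,\mathbf z)\leftarrow\varphi(\mathbf x,\mathbf y),R(\mathbf y,\mathbf z)$ for each transition $\varphi$. Translate $\mathsf{EF}\,\psi$ as $\exists\mathbf y\,(R(\mathbf x,\mathbf y)\wedge\psi(\mathbf y))$. Translate $\langle\alpha\rangle\psi$ likewise, with the disjunction of the $\alpha$-transitions in place of $R$. ∎

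## 3 Model checking

We reduce from bounded halting. A *counter machine* is a deterministic program with instructions "increment $c$ and go to $q$", "if $c=0$ go to $q$, else decrement $c$ and go to $q'$", and "halt". It *halts within $B$* if its run from zero counters halts and no counter ever exceeds $B$. Put
$$B_i=2^{2^i}-1,\qquad C_0=1,\qquad C_{i+1}=2^{C_i}.$$
Note that $B_0=1$ and $B_i=(B_{i-1}+1)^2-1$.

**Bounded halting problems.** Given a counter machine $\mathcal M$ and $n\ge1$ in unary:

- deciding whether $\mathcal M$ halts within $B_n$ is EXPSPACE-hard under polynomial-time reductions (see [6,13]);
- deciding whether $\mathcal M$ halts within $C_n$ is TOWER-hard under elementary reductions (see [18]).

Both facts come from the usual coding of a Turing tape in counters. TOWER is the class of problems decidable in time bounded by a tower of exponentials whose height is elementary in the input length.

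### 3.1 EF formulas: A lower bound

A GCS cannot add one to a variable. However, a strictly increasing walk that goes from $0$ to $B$ in exactly $B$ steps must add one at each step. So a system that holds the value $B$ and can count $B$ steps has the successor relation on $[0,B]$. With two digits in that range, it can then count $(B+1)^2-1$ steps. Our system guesses the values $B_i$, and a negated reachability condition prevents it from guessing too high.

A *command* $[\varphi]$ is a gap constraint on unprimed and primed variables, where a variable whose primed copy is not mentioned stays unchanged. *Routines* are built from commands by sequencing ($;$), nondeterministic choice ($+$) and repetition one or more times ($^+$). As with regular expressions, a routine has a control graph of linear size whose edges carry commands. A control graph becomes a GCS of polynomial size when its current location is stored in extra $0/1$-valued variables.

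**Definition 4.** We use variables $u_0,v_0$ and $b_i,u_i,v_i,w_i,h_i,l_i,f_i$ for $1\le i\le n$. The symbol $b_0$ stands for the constant $1$. Let $\mathsf{Next}_0=[u_0'=0,\ v_0'=1]$, and for $i\ge1$ let
$$\begin{aligned}
\mathsf{Tick}_i&=\mathsf{Next}_{i-1};\ \big([l_i=u_{i-1},\ l_i'=v_{i-1}]\\
&\hspace{7em}+[l_i=b_{i-1},\ l_i'=0,\ h_i=u_{i-1},\ h_i'=v_{i-1}]\big),\\
\mathsf{Step}_i&=[w_i<w_i']+[w_i<w_i',\ u_i'=w_i,\ v_i'=w_i',\ f_i'=1],\\
\mathsf{Walk}_i&=[w_i'=h_i'=l_i'=f_i'=0];\ (\mathsf{Tick}_i;\mathsf{Step}_i)^+;\ [h_i=l_i=b_{i-1},\ f_i=1],\\
\mathsf{Next}_i&=\mathsf{Walk}_i;\ [w_i=b_i].
\end{aligned}$$

The routine $\mathsf{Next}_i$ contains just one copy of $\mathsf{Next}_{i-1}$, so it has $O(i+1)$ commands. It changes no $b_j$ and no variable of index greater than $i$.

**Lemma 1.** *The following hold whatever the starting values of the other variables.*

*(a) Let $i\ge1$, and let $b_j=B_j$ for all $j<i$. The values of $(u_i,v_i,w_i)$ with which $\mathsf{Walk}_i$ can terminate are exactly the triples $(z_k,z_{k+1},z_{B_i})$, where $0=z_0<z_1<\dots<z_{B_i}$ are integers and $0\le k<B_i$.*

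*(b) Let $i\ge0$, and let $b_j=B_j$ for all $j\le i$. The values of $(u_i,v_i)$ with which $\mathsf{Next}_i$ can terminate are exactly the pairs $(k,k+1)$ with $0\le k<B_i$.*

*Proof.* Statement (b) is immediate for $i=0$. Let $i\ge1$, assume (b) for $i-1$, and write $B=B_{i-1}$.

Suppose $h_i,l_i\in[0,B]$. The first alternative of $\mathsf{Tick}_i$ can be completed exactly when $l_i<B$, and it adds one to $l_i$. The second can be completed exactly when $l_i=B$ and $h_i<B$. It resets $l_i$ and adds one to $h_i$. So $\mathsf{Tick}_i$ keeps both digits in $[0,B]$, adds exactly one to $(B+1)h_i+l_i$, and can be completed unless $h_i=l_i=B$. It does not change $u_i,v_i,w_i$ or $f_i$.

The test $h_i=l_i=b_{i-1}$ therefore succeeds after exactly $(B+1)^2-1=B_i$ rounds of the loop. Each round raises $w_i$ by an arbitrary positive amount, and may record its old and new values in $(u_i,v_i)$. The test $f_i=1$ says that some round was recorded. This proves (a).

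For (b), the last test of $\mathsf{Next}_i$ requires $z_{B_i}=B_i$. This holds exactly when $z_k=k$ for all $k$. ∎

**Definition 5.** The GCS $G_{\mathcal M,n}$ has the variables of Definition 4, the counters of $\mathcal M$, and locations that include *init*, *start* and *stop*. For $\mathbf b=(b_1,\dots,b_n)\in\mathbb Z^n$, let $\sigma_{\mathbf b}$ be the state at *start* with these values of the $b_i$ and all other data variables zero.

The initial state is at *init*, with all data variables zero. One transition, labelled $\mathsf{go}$, leads from it to every $\sigma_{\mathbf b}$. From *start* the system may enter any of the following branches.

1. For each $1\le i\le n$, a branch runs $\mathsf{Walk}_i;[w_i<b_i]$ and then moves to *stop* with action $\mathsf{err}$.
2. A further branch runs $\mathsf{Next}_1;\dots;\mathsf{Next}_n$ and then follows the control graph of $\mathcal M$, where
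   - an increment of $c$ is $\mathsf{Next}_n;[c=u_n,\ c'=v_n]$,
   - a decrement of $c$ is $\mathsf{Next}_n;[c=v_n,\ c'=u_n]$,
   - a successful zero test is $[c=0]$, and
   - the halting instruction moves to *stop* with action $\mathsf{acc}$.

Every location except *init* and *stop* also has a *reset* transition, which keeps $\mathbf b$ and returns to $\sigma_{\mathbf b}$. Resets are needed only in Section 3.2. Transitions with no stated action are labelled $\tau$, and *stop* has no outgoing transitions. Finally, let
$$\theta=\mathsf{EF}\langle\mathsf{acc}\rangle\mathsf{true}\ \wedge\ \neg\,\mathsf{EF}\langle\mathsf{err}\rangle\mathsf{true}.$$

**Lemma 2.** *The state $\sigma_{\mathbf b}$ satisfies $\theta$ if and only if $\mathbf b=(B_1,\dots,B_n)$ and $\mathcal M$ halts within $B_n$.*

*Proof.* A reset only returns to $\sigma_{\mathbf b}$, so we may ignore resets.

Suppose $\sigma_{\mathbf b}$ satisfies $\theta$. We show $b_i=B_i$ by induction, assuming it for all smaller indices. Since $\mathsf{acc}$ is reachable, $\mathsf{Next}_i$ can terminate, and Lemma 1(a) gives $b_i\ge B_i$. By the same lemma, $\mathsf{Walk}_i$ can terminate with $w_i=B_i$. Since $\mathsf{err}$ is unreachable, $b_i\le B_i$.

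Now let $\mathbf b=(B_1,\dots,B_n)$. Each $\mathsf{Walk}_i$ can only terminate with $w_i\ge b_i$, so $\mathsf{err}$ is unreachable. By Lemma 1(b), branch 2 can complete its opening routines. It then simulates $\mathcal M$ faithfully, except that it cannot increment a counter holding $B_n$. So $\mathsf{acc}$ is reachable exactly when $\mathcal M$ halts within $B_n$. ∎

**Theorem 1.** *EF model checking is EXPSPACE-hard. This holds for the fixed formula $\langle\mathsf{go}\rangle\theta$, and for systems that use only the comparisons $<$ and $=$ and the constants $0$ and $1$.*

*Proof.* The system $G_{\mathcal M,n}$ can be built in polynomial time. By Lemma 2, its initial state satisfies the formula exactly when $\mathcal M$ halts within $B_n$. ∎

### 3.2 Weak bisimilarity: A lower bound

Write $\overset{\tau}{\Rightarrow}$ for a sequence of zero or more $\tau$-steps. For $\alpha\ne\tau$, write $\overset{\alpha}{\Rightarrow}$ for an $\alpha$-step preceded and followed by such sequences. *Weak bisimilarity*, written $\approx$, is bisimilarity with respect to these relations.

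**Theorem 2.** *Weak bisimilarity between a state of a GCS and a state of a fixed finite system is EXPSPACE-hard.*

*Proof.* For $X\subseteq\{\mathsf{acc},\mathsf{err}\}$, let $p_X$ be a state whose only steps are $p_X\xrightarrow{\alpha}p_\emptyset$ for $\alpha\in X$. These four states are pairwise inequivalent. Let $p$ have $\mathsf{go}$-steps to the three states $p_X$ with $X\ne\{\mathsf{acc}\}$, and no other steps. Extend $G_{\mathcal M,n}$ with copies of these three states, without resets, and with $\mathsf{go}$-transitions from *init* to them.

Let $X(\mathbf b)$ be the set of non-$\tau$ actions reachable from $\sigma_{\mathbf b}$. Any state reached from $\sigma_{\mathbf b}$ by $\tau$-steps can return to it by a reset, and every other step ends at *stop*. So all these states are weakly bisimilar to $p_{X(\mathbf b)}$.

Hence the initial state is weakly bisimilar to $p$ exactly when no $\mathbf b$ has $X(\mathbf b)=\{\mathsf{acc}\}$. By Lemma 2, this means that $\mathcal M$ does not halt within $B_n$. The result follows because EXPSPACE is closed under complement. ∎

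### 3.3 About a fixed number of variables

**Subset-sum game.** Given pairs $Z_1,\dots,Z_{2r}$ of natural numbers and a target $A$, decide whether
$$\forall z_1\in Z_1\ \exists z_2\in Z_2\cdots\exists z_{2r}\in Z_{2r}:\quad z_1+\dots+z_{2r}=A.$$
This problem is PSPACE-complete (see [7]).

**Proposition 2.** *EF model checking is PSPACE-hard for a fixed GCS with two variables.*

*Proof.* Take variables $x,y$ and the single transition $y'=x$, labelled $\alpha$, which leaves $x'$ unconstrained. The conditions $x=A$ and $x-y\in Z_i$ are Boolean combinations of gap clauses. Let $\psi_{2r+1}$ be $x=A$, and let
$$\psi_i=\begin{cases}\langle\alpha\rangle(x-y\in Z_i\wedge\psi_{i+1})&\text{for even }i,\\ \neg\langle\alpha\rangle(x-y\in Z_i\wedge\neg\psi_{i+1})&\text{for odd }i.\end{cases}$$
After a step, $x-y$ is the amount just added to $x$. So $(0,0)$ satisfies $\psi_1$ exactly when the quantified statement is true. ∎

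## 4 Entailment

The formula $\theta$ says that one reachability property holds while another fails. Its models are therefore counter-models to an entailment.

### 4.1 Linear programs: A lower bound

**Theorem 3.** *Entailment for linear programs is EXPSPACE-hard.*

*Proof.* For $\alpha\in\{\mathsf{acc},\mathsf{err}\}$, take the rule $E_\alpha(\mathbf x)\leftarrow\varphi(\mathbf x,\mathbf y)$ for each $\alpha$-transition $\varphi$ of $G_{\mathcal M,n}$. Take also $E_\alpha(\mathbf x)\leftarrow\varphi(\mathbf x,\mathbf y),E_\alpha(\mathbf y)$ for every transition $\varphi$. Then $E_\alpha$ defines the states satisfying $\mathsf{EF}\langle\alpha\rangle\mathsf{true}$.

Add $\mathit{Acc}(\mathbf b)\leftarrow E_{\mathsf{acc}}(\sigma_{\mathbf b})$ and $\mathit{Err}(\mathbf b)\leftarrow E_{\mathsf{err}}(\sigma_{\mathbf b})$. By Lemma 2, $\mathit{Acc}\models\mathit{Err}$ fails exactly when $\mathcal M$ halts within $B_n$. ∎

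### 4.2 General programs: A lower bound

A rule with two recursive calls can double the length of a walk. This lets us replace squaring by exponentiation.

**Definition 6.** Every predicate of the program $\Pi_{\mathcal M,n}$ has the extra arguments $\mathbf b=b_1,\dots,b_n$. They are the same in all atoms of a rule, and we omit them. Again $b_0$ stands for $1$. For $1\le i\le n$, the rules are
$$\begin{aligned}
S_0(0,1)&\leftarrow\mathsf{true},\\
D_i(0,x,y,x,y)&\leftarrow x<y,\\
D_i(e',x,z,u,v)&\leftarrow S_{i-1}(e,e'),\ D_i(e,x,y,u,v),\ D_i(e,y,z,u',v'),\\
D_i(e',x,z,u',v')&\leftarrow S_{i-1}(e,e'),\ D_i(e,x,y,u,v),\ D_i(e,y,z,u',v'),\\
S_i(u,v)&\leftarrow D_i(b_{i-1},0,b_i,u,v),\\
\mathit{Err}&\leftarrow y<b_i,\ D_i(b_{i-1},0,y,u,v),\\
\mathit{Acc}&\leftarrow K_{\mathrm{halt}}(\mathbf c),\ S_1(u_1,v_1),\dots,S_n(u_n,v_n).
\end{aligned}$$
There is a predicate $K_q$ on counter values for each instruction $q$ of $\mathcal M$. The initial instruction $q_0$ has the rule $K_{q_0}(\mathbf 0)\leftarrow\mathsf{true}$. Each move from $q$ to $q'$ on counter $c$ gives a rule
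$$K_{q'}(\dots,c',\dots)\leftarrow K_q(\dots,c,\dots),\ \beta,$$
with the other counters unchanged. Here $\beta$ is $S_n(c,c')$ for an increment, $S_n(c',c)$ for a decrement, and $c=c'=0$ for a successful zero test.

**Lemma 3.** *$\mathit{Acc}(\mathbf b)$ holds and $\mathit{Err}(\mathbf b)$ fails if and only if $\mathbf b=(C_1,\dots,C_n)$ and $\mathcal M$ halts within $C_n$.*

*Proof.* Fix $\mathbf b$. Call level $i$ *exact* if $b_i=C_i$ and $S_i=\{(k,k+1):0\le k<C_i\}$. Level $0$ is exact.

Suppose level $i-1$ is exact. Then $D_i(e,x,y,u,v)$ can only hold for $0\le e\le C_{i-1}$. For such $e$, it holds exactly when there is an integer chain $x=z_0<\dots<z_{2^e}=y$ in which $v$ immediately follows $u$. This follows by induction on $e$: the recursive rules join two chains of equal length and keep the marked link of either half.

Taking $e=b_{i-1}$ gives chains with $C_i$ links. Hence:

- $S_i$ is nonempty exactly when $b_i\ge C_i$;
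- the $i$-th rule for $\mathit{Err}$ applies exactly when $b_i>C_i$;
- if $b_i=C_i$, then level $i$ is exact.

If $\mathit{Acc}$ holds and $\mathit{Err}$ fails, these statements show by induction that all levels are exact. If $\mathbf b=(C_1,\dots,C_n)$, they show that all levels are exact and $\mathit{Err}$ fails.

When all levels are exact, the $K_q$ describe the configurations that $\mathcal M$ reaches without exceeding $C_n$. In that case $\mathit{Acc}$ holds exactly when $\mathcal M$ halts within $C_n$. ∎

**Theorem 4.** *Entailment for general programs is TOWER-hard.*

*Proof.* Apply Lemma 3, noting that $\Pi_{\mathcal M,n}$ has polynomial size and TOWER is closed under complement. ∎

## 5 First-order queries: The upper bounds

We first express the contraction of [4] as an equivalence on tuples.

**Definition 7 (contraction).** For $\mathbf a\in\mathbb Z^r$, put $a_0=0$ and call $a_0,\dots,a_r$ the *points* of $\mathbf a$. A *gap* is the interval between two neighbouring distinct points, so $\mathbf a$ has at most $r$ gaps.

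For $T\ge1$, write $\mathbf a\equiv_T\mathbf b$ if, for all $0\le i,j\le r$, the numbers $a_i-a_j$ and $b_i-b_j$ are equal, or both at least $T$, or both at most $-T$. Equivalently, the points are ordered alike, and corresponding gaps have equal lengths or both have length at least $T$.

A relation is *$T$-stable* if it is a union of $\equiv_T$-classes.

Shortening every gap longer than $T$ to length $T$, with $0$ kept in place, gives an equivalent tuple in $[-rT,rT]^r$. So models and counter-models of a $T$-stable relation can both be made small.

Stability is preserved by increasing $T$ and by Boolean operations. It is also preserved by permuting or identifying arguments and by adding unused ones.

### 5.1 Contraction: An example

**Example 1.** Let $R(b_1,b_2,b_3)$ say that $\mathsf{Next}_3$ can terminate. By Lemma 1, $R(3,15,b_3)$ holds exactly when $b_3\ge255$.

Now raise $b_1$ to $4$. The walks $0,2,3,4$ and $0,1,2,4$ let $\mathsf{Next}_1$ return $(0,2)$ and $(2,4)$. Each digit of $\mathsf{Walk}_2$ can then run through just $0,2,4$, so this walk can end after eight rounds. With eight rounds, $\mathsf{Next}_2$ can return $(0,7)$ and $(7,15)$, and so $\mathsf{Walk}_3$ can also end after eight rounds. Thus $R(4,15,b_3)$ holds for every $b_3\ge8$.

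How far one gap can be shortened therefore depends on the exact lengths of the shorter gaps. This leads us to use a sequence of thresholds.

**Definition 8.** Fix a program of arity $m\ge1$ and size $s\ge3$. The size bounds $m$, the number of predicates, and the numbers of variables and atoms in each rule. Every number in the program has absolute value at most $2^s$. Put
$$g(t)=\begin{cases}t^{3m+4}&\text{if the program is linear},\\ 2^{\,t^{3m+4}}&\text{otherwise}.\end{cases}$$
Let $t_0=2^s$ and $t_{j+1}=g(t_j)$. The *threshold* of the program is $T=t_{m+1}$.

For a linear program,
$$\log_2T=s\,(3m+4)^{m+1}.\tag{1}$$
In general $g(t)\le2^{2^{2^t}}$ for $t\ge2^s$, so $T$ is bounded by a tower of exponentials of height $O(s)$.

### 5.2 Queries: An upper bound

Quantifiers are handled by the standard back-and-forth argument for discrete orders (cf. [8]).

**Lemma 4.** *Let $U\ge1$, $\mathbf a\equiv_{2U}\mathbf b$ and $y\in\mathbb Z$. Then there is $z\in\mathbb Z$, within distance $U$ of a point of $\mathbf b$, such that $(\mathbf a,y)\equiv_U(\mathbf b,z)$. Consequently, the projection of a $U$-stable relation along one coordinate is $2U$-stable.*

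*Proof.* If $|y-a_i|<U$ for some $i$, take $z=b_i+(y-a_i)$. Consider any $j$. If $a_i-a_j=b_i-b_j$, then $y-a_j=z-b_j$. Otherwise $a_i-a_j$ and $b_i-b_j$ are both at least $2U$ or both at most $-2U$. Then $y-a_j$ and $z-b_j$ are both at least $U$ or both at most $-U$.

Now suppose $y$ is at distance at least $U$ from every point of $\mathbf a$. If $y$ is below all of them, take $z=\min_jb_j-U$. Otherwise let $a_i$ be the largest point below $y$, and take $z=b_i+U$. If $a_j\le a_i$, then $z-b_j\ge U$. If $a_j>a_i$, then $a_j-a_i\ge2U$, so $b_j-b_i\ge2U$ and $b_j-z\ge U$. ∎

**Theorem 5.** *Let a program have threshold $T$, and let $\ell$ be the total length of a query and the values of its free variables. If the program is linear, the query can be evaluated in space polynomial in $\ell+\log T$. In general, it can be evaluated in time elementary in $\ell+T$.*

*Proof.* We use Theorem 6, which is proved independently in Section 5.3.

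By Theorem 6(a), every predicate is $T$-stable. A gap clause in the query either has a constant truth value or compares a difference of two points with a number of absolute value at most $2^{\ell+1}$. It is therefore $2^{\ell+2}$-stable. By Lemma 4, every subformula is $U$-stable for
$$U=2^\ell\max(T,2^{\ell+2}).$$

Evaluate the query recursively, treating $\forall$ as $\neg\exists\neg$. To evaluate $\exists y\,\psi(\mathbf a,y)$, try every $y$ within distance $U$ of a point of $\mathbf a$. This suffices by Lemma 4 with $\mathbf b=\mathbf a$. The recursion has depth $O(\ell)$, and all values have absolute value at most $t=2^\ell+\ell U$.

By Theorem 6(b), an atom $P(\mathbf a)$ met in this recursion holds exactly when it has a derivation with all values in $[-2g(t),2g(t)]$. For a linear program, a derivation is a path, which we guess one node at a time. Each value takes $O(m\log t)$ bits, and $\log T\ge s\ge m$. So Savitch's theorem gives the stated space bound.

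For a general program, compute the least fixed point of the rules over this finite range. This computation and the surrounding recursion take time elementary in $\ell+T$. ∎

**Corollary 1.** *EF model checking of GCS is EXPSPACE-complete. For every fixed number $d\ge2$ of variables, it is PSPACE-complete.*

*Proof.* By (1), $\log T$ is at most exponential in a polynomial of $s$, and it is linear in $s$ for fixed $m$. The upper bounds follow from Proposition 1 and Theorem 5. The lower bounds are Theorem 1 and Proposition 2. ∎

**Corollary 2.** *Entailment and query evaluation are EXPSPACE-complete for linear programs, and TOWER-complete for general programs.*

*Proof.* Combine Theorems 3, 4 and 5 with the bounds on $T$ after Definition 8. ∎

**Corollary 3.** *Weak bisimilarity between a state of a GCS and a state of a finite system is EXPSPACE-complete.*

*Proof.* Hardness is Theorem 2. For the upper bound, let $\approx_j$ denote $j$-round bisimilarity with respect to the relations $\overset{\alpha}{\Rightarrow}$. We use the following result from [11]. If $p$ is a state of a finite system with $k$ states, then $\sigma\approx p$ if and only if $\sigma\approx_kp$ and every state reachable from $\sigma$ is $\approx_k$-equivalent to some state of the finite system.

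The relations $\overset{\alpha}{\Rightarrow}$ of the GCS are defined by predicates $W_\alpha$ of a linear program of polynomial size:

- $W_\tau(\mathbf x,\mathbf x)\leftarrow\mathsf{true}$;
- $W_\alpha(\mathbf x,\mathbf z)\leftarrow\varphi(\mathbf x,\mathbf y),W_\alpha(\mathbf y,\mathbf z)$, for each action $\alpha$ and $\tau$-transition $\varphi$;
- $W_\alpha(\mathbf x,\mathbf z)\leftarrow\varphi(\mathbf x,\mathbf y),W_\tau(\mathbf y,\mathbf z)$, for each $\alpha\ne\tau$ and $\alpha$-transition $\varphi$.

The property $\mathbf x\approx_jp$ is expressed by the query $\chi_{j,p}$, where $\chi_{0,p}=\mathsf{true}$ and $\chi_{j+1,p}(\mathbf x)$ is
$$\bigwedge_\alpha\Big(\bigwedge_{p\overset{\alpha}{\Rightarrow}q}\exists\mathbf y\,\big(W_\alpha(\mathbf x,\mathbf y)\wedge\chi_{j,q}(\mathbf y)\big)\ \wedge\ \forall\mathbf y\,\big(W_\alpha(\mathbf x,\mathbf y)\to\bigvee_{p\overset{\alpha}{\Rightarrow}q}\chi_{j,q}(\mathbf y)\big)\Big).$$
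Here $\alpha$ ranges over $\tau$ and the actions of both systems.

With the predicate $R$ of Proposition 1, the criterion of [11] becomes a query of singly exponential length over a linear program of polynomial size. Theorem 5 evaluates it in exponential space. ∎

### 5.3 The small model property

**Theorem 6 (the small model property).** *Let $P$ be a predicate of a program, with $s$, $g$ and $T$ as in Definition 8.*

*(a) The relation defined by $P$ is $T$-stable. Every fact $P(\mathbf a)$ that holds has a derivation of height at most $T$.*

*(b) Suppose that $P(\mathbf a)$ holds, and let $t\ge2^s$ be an integer with $|a_i|\le t$ for all $i$. Then $P(\mathbf a)$ has a derivation with all values in $[-2g(t),2g(t)]$.*

The main step deals with tuples in which every gap is either short or very long. We fill the long gaps with rationals, find a short derivation there, and move it back into the integers.

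**Lemma 5.** *Let $t\ge2^s$ be an integer. Suppose that $P(\mathbf a)$ holds, that every gap of $\mathbf a$ has length at most $2t$ or at least $g(t)$, and that $\mathbf a\equiv_{g(t)}\mathbf b$. Then $P(\mathbf b)$ has a derivation of height at most $t^{3m+1}$ in which every value is within distance $g(t)$ of a point of $\mathbf b$.*

*Proof.* Call a gap *short* if its length is at most $2t$, and *long* otherwise.

*Step 1: filling the long gaps.* Let $F$ be the set of integers within distance $t$ of a point of $\mathbf a$. Split $F$ into *blocks*, its maximal runs of consecutive integers. Since $g(t)>2t+1$, neighbouring points share a block exactly when their gap is short. All constants of the program lie in the block containing $0$.

A *hole* is the open interval of rationals between two consecutive blocks, or one of the two open rays of rationals beyond the outermost blocks. There are at most $m+2$ holes. Let $\mathbb D$ be the union of $F$ and the holes, so that $\mathbb Z\subseteq\mathbb D\subseteq\mathbb Q$.

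For $u,v\in\mathbb D$ and $k\ge0$, say that $u-v\ge k$ holds *loosely* in each of these cases:

1. $u$ and $v$ lie in a common block, and $u-v\ge k$;
2. $u=v$ and $k=0$;
3. $u>v$, and they do not lie in a common block.

A *loose derivation* is defined like a derivation, but its values lie in $\mathbb D$ and its clauses need only hold loosely. All clauses in rules are positive, so every ordinary derivation is also loose. In particular, $P(\mathbf a)$ has a loose derivation.

*Step 2: finding a short derivation.* Let $\Gamma$ be the group of increasing bijections of $\mathbb D$ that fix $F$ pointwise. Its elements fix the constants and preserve cases 1–3. They therefore map loose derivations to loose derivations of the same height.

Describe a tuple over $\mathbb D$ as follows. For an entry in $F$, record its value. For an entry in a hole, record the hole and the rank of the entry among the tuple's distinct values in that hole.

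Tuples with the same description lie in the same $\Gamma$-orbit. Indeed, within each hole, a piecewise linear increasing bijection with rational breakpoints takes any finite increasing sequence to any other of the same length.

Since $m+1\le t$ and $t\ge8$, the number of possible records for one entry is at most
$$(m+1)(2t+1)+(m+2)m\ \le\ 4t^2\ \le\ t^3.$$
There are at most $t$ predicates. So the facts over $\mathbb D$ fall into at most $H=t^{3m+1}$ orbits.

Let $I_h$ be the set of facts with a loose derivation of height at most $h$. The sets $\emptyset=I_0\subseteq I_1\subseteq\cdots$ are unions of orbits, and $I_{h+1}$ is obtained from $I_h$ by one application of the rules. The sequence is therefore constant from $I_H$ onwards. Hence $P(\mathbf a)$ has a loose derivation $\Delta$ of height at most $H$.

Let $V$ be the number of distinct values assigned to variables in $\Delta$. If the program is linear, $\Delta$ has at most $H$ nodes, so $V\le tH$. In general it has at most $t^H$ nodes, so $V\le t^{H+1}$. In both cases,
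$$t(V+3)\le g(t).\tag{2}$$
In the linear case, this follows from $t^{3m+3}+3t\le t^{3m+4}$. In the general case, it follows from
$$t^{H+2}+3t\ \le\ t^{H+3}\ \le\ 2^{t(H+3)}\ \le\ 2^{\,t^{3m+4}}.$$

*Step 3: returning to the integers.* We define an integer-valued map $\pi$ on $F$ and on the values of $\Delta$.

Short gaps have the same lengths in $\mathbf a$ and $\mathbf b$. So the shift $b_i-a_i$ is the same for all points $a_i$ in one block. Let $\pi$ translate the block by this shift. Then $\pi(\mathbf a)=\mathbf b$. Also $\pi$ fixes the constants, because $a_0=b_0=0$.

A long gap of $\mathbf a$ corresponds to a gap of $\mathbf b$ of length at least $g(t)$. So the images of consecutive blocks come in the same order. By (2), the distance between them is at least
$$g(t)-2t\ \ge\ t(V+1).$$

For a hole whose left endpoint is $z\in F$, send the values of $\Delta$ in that hole, in increasing order, to $\pi(z)+t,\ \pi(z)+2t,\dots$. There are at most $V$ of them, so the last is at least $t$ below the image of the next block, if there is one. For the left ray, send its values, in decreasing order, to $\pi(\min F)-t,\ \pi(\min F)-2t,\dots$.

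Consider a clause $u-v\ge k$ in $\Delta$. In cases 1 and 2, $\pi$ preserves the difference $u-v$. In case 3, the construction gives
$$\pi(u)-\pi(v)\ \ge\ t\ \ge\ 2^s\ \ge\ k.$$
So applying $\pi$ to $\Delta$ gives an ordinary derivation of $P(\mathbf b)$, of height at most $H$. Each of its values is within distance $t+tV\le g(t)$ of a point of $\mathbf b$. ∎

*Proof of Theorem 6.* For (a), suppose that $P(\mathbf a)$ holds and $\mathbf a\equiv_T\mathbf b$. The $m+1$ open intervals
$$(2t_0,t_1),\ (2t_1,t_2),\ \dots,\ (2t_m,t_{m+1})$$
are pairwise disjoint, and $\mathbf a$ has at most $m$ gaps. So some interval $(2t_j,t_{j+1})$ contains no gap length of $\mathbf a$.

Since $g(t_j)=t_{j+1}\le T$, we have $\mathbf a\equiv_{g(t_j)}\mathbf b$. Lemma 5 with $t=t_j$ gives a derivation of $P(\mathbf b)$ of height at most $t_j^{3m+1}\le T$. This proves stability, and taking $\mathbf b=\mathbf a$ gives the height bound.

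For (b), every gap of $\mathbf a$ has length at most $2t$. Lemma 5 with $\mathbf b=\mathbf a$ gives a derivation whose values have absolute value at most $t+g(t)\le2g(t)$. ∎

**Remark 1.** Thresholds of this order are necessary. Take $n\ge2$ and a machine that halts immediately. By Lemma 1, the predicate $\mathit{Acc}$ of Theorem 3 holds at $(B_1,\dots,B_n)$ and fails at $(B_1,\dots,B_{n-1},B_n-1)$. It is therefore not $U$-stable for any $U<B_n-B_{n-1}$, although its program is linear, with arity $O(n)$ and size polynomial in $n$.

The same argument applies to Definition 6. There the arity is $n+5$, and the threshold must be at least $C_n-C_{n-1}$.

## 6 Conclusions

We have shown that EF model checking of gap-order constraint systems is EXPSPACE-complete, which answers the question of Mayr and Totzke. One negated reachability condition is enough for hardness, and arbitrary first-order quantification stays within the same class. With non-linear recursion, even a single entailment between negation-free predicates is TOWER-complete.

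In both settings, the complexity is governed by how far the gaps in a model can be contracted. Theorem 6 also bounds the diameter of a GCS: whenever one state reaches another, it does so by a run whose length is at most doubly exponential in the size of the system, however large the values in the two states are.

Two finer questions remain. For linear programs, the dependence of $\log T$ on the arity $m$ lies between $2^{\Omega(m)}$ and $2^{O(m\log m)}$. For general programs of any fixed arity, Theorem 5 gives an elementary bound, but we have not determined the exact class.
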